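\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\dcal}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\title{An energy proof of the $L^p$-invertibility of the\\
de Rham Laplacian in the Poincar\'e space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruna proved that the de Rham Laplacian on $m$-forms in $\Hn$,
$m\neq\frac n2,\frac{n\pm1}2$, is an isomorphism between $L^p$-Sobolev spaces
for $p$ in an explicit interval. We give a short proof, for the whole interval,
by writing the Laplacian as a sum of squares adapted to $p$ and integrating by
parts. No Green, heat or wave kernel of $\Hn$ is used. The argument also gives
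the exact norm of $\Delta^{-1}$ in $L^p$.

{\bf Mathematics Subject Classification}: 58J05, 58J50, 58A10

{\bf Key words}: Hodge--de Rham Laplacian, hyperbolic space, Sobolev spaces,
energy estimates
\end{abstract}

\section{Statement of the theorem and preliminaries}

\noindent{\bf 1.1.} This paper concerns the operator $\Delta=d\delta+\delta d$
on $m$-forms in the hyperbolic space $(\Hn,g)$ of curvature $-1$, $n\ge2$. Let
$\dcal_m$ denote the smooth compactly supported $m$-forms. For $1<p<\infty$ and
an integer $s\geq0$, let $H^s_{m,p}$ be the completion of $\dcal_m$ in the norm
\[
  \|\eta\|_{p,s}=\sum_{i=0}^s\|\nabla^{(i)}\eta\|_p ,
\]
where $\nabla$ is the Levi-Civita connection and $L^p$-norms refer to the
Riemannian measure $d\mu$. Throughout, $q$ is the exponent conjugate to $p$, and
\[
  \lambda_p=\frac{(|n-2m|-1)^2}{4}-(n-1)^2\Big(\frac1p-\frac12\Big)^2 .
\]

\begin{MainTheorem}\label{main}
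Let $0\le m\le n$, $m\neq\frac n2,\frac{n\pm1}2$, and let $p_1<p<p_2$, where
\[
  p_1=\frac{2(n-1)}{n-2+|n-2m|},\qquad \frac1{p_1}+\frac1{p_2}=1 .
\]
Then $\Delta\colon H^{s+2}_{m,p}\to H^s_{m,p}$ is a topological isomorphism for
every integer $s\ge0$. Moreover, the norm of $\Delta^{-1}$ as an operator in
$L^p$ equals $1/\lambda_p$.
\end{MainTheorem}

The interval $(p_1,p_2)$ consists exactly of the exponents with $\lambda_p>0$.
The first assertion is the main theorem of Bruna \cite{B}. It contains the
$L^p$-boundedness of the Riesz transforms $\nabla\Delta^{-1}$ and
$\nabla^{(2)}\Delta^{-1}$ and, as noted in \cite{B}, it passes to non-integer
$s$ by interpolation.

We know of three earlier routes to the isomorphism. In \cite{B} the kernel of
$\Delta^{-1}$ is computed from a system of hypergeometric equations, and then
estimated by Schur's test and hyperbolic singular integrals. The result also
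follows from Lee's Fredholm theory \cite[Theorem~C, Proposition~F]{L}, which
starts from $L^2$-estimates and rests on a decay estimate for the hyperbolic
Green kernel; see also Mazzeo's parametrix \cite{Maz}. Finally, Charalambous and
Lu \cite{CL}, extending work of Taylor \cite{T}, determined the $L^p$-spectrum
of $\Delta$ on forms. They use heat and resolvent kernel bounds, finite
propagation speed, interpolation, and the $L^2$-spectrum found by Donnelly
\cite{D}. Their result and elliptic regularity give the isomorphism too. For
$p=2$, energy proofs are known: see Donnelly and Xavier \cite{DX} for lower
bounds on the spectrum, and Bruna and Girbau \cite{BG} for the Sobolev spaces.

We show that an energy argument covers the entire interval. In Section~2 we pair
$\Delta\eta$ with $|\eta|^{p-2}\eta$ and obtain
$\lambda_p\|\eta\|_p\le\|\Delta\eta\|_p$, using only algebra and the
Cauchy--Schwarz inequality. In Section~3, duality and interior regularity turn
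this into Theorem~\ref{main}. The one result of harmonic analysis we quote is
that the Euclidean Bessel potential gains two derivatives in $L^p(\Rbb^n)$; it
plays no part in determining the range of $p$.

Several ingredients are borrowed. The test form $|\eta|^{p-2}\eta$ and the
substitution $v=|\eta|^{p/2-1}\eta$ are classical; for the Laplacian on forms
they are used by Magniez \cite[Section~3]{Mag}, following Liskevich and Semenov.
Formula \eqref{ims} below is the usual IMS localization formula. The operators
$D_b$ below are Witten deformations \cite{W} of $d$, and the expression of
$\Delta$ in our frame appears in \cite{B}. When $m\le n/2$, the usual
combination of this test form with the Weitzenb\"ock formula and Kato's
inequality yields only the constant $\lambda_p-m$, and so misses part of the
interval if $m\ge1$. What appears to be new is the identity \eqref{key}, which
avoids this loss, together with the resulting exact norm.

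\medskip

\noindent{\bf 1.2.} We now fix notation. It is enough to consider real forms.
We write $(\,\cdot\,,\cdot\,)$ for the pointwise inner product,
$\langle\,\cdot\,,\cdot\,\rangle$ for its integral, and $A^*$ for the formal
adjoint of $A$. The Hodge star is a parallel isometry commuting with $\Delta$,
so we assume from now on that $m<\frac{n-1}2$. Put
\[
  \rho=\frac{n-1}2,\qquad a=\rho-m .
\]
Then $\lambda_p=a^2-(1-\frac2p)^2\rho^2$, and for $1<p<\infty$ the condition
$p_1<p<p_2$ reads
\begin{equation}\label{range}
  m\max(p,q)<n-1 .
\end{equation}

We use the half-space $\{x_n>0\}$, with $g=x_n^{-2}\sum (dx^i)^2$ and
$d\mu=x_n^{-n}dx$. The fields $X_i=x_n\,\partial/\partial x_i$ and the forms
$w^i=dx^i/x_n$ are dual orthonormal frames. A form is identified with the vector
of its coefficients in the orthonormal basis
$w^I=w^{i_1}\wedge\dots\wedge w^{i_k}$, and \emph{$X_i$ acts on these
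coefficients}. The operators $E_i=w^i\wedge{}$ are then constant matrices, so
they and their adjoints commute with every $X_j$. They satisfy
\begin{equation}\label{car}
  E_iE_j^*+E_j^*E_i=\delta_{ij}.
\end{equation}
Integration by parts gives $X_i^*=-X_i$ for $i<n$ and $X_n^*=-X_n+2\rho$. Hence,
setting $Y_i=X_i$ for $i<n$ and $Y_n=X_n-\rho$, we have $Y_i^*=-Y_i$ for all
$i$, and
\begin{equation}\label{comm}
  [Y_i,Y_j]=0,\qquad [Y_n,Y_j]=Y_j\qquad (i,j<n).
\end{equation}

For $b\in\Rbb$ define
\[
  D=\sum_{i=1}^nE_iY_i,\qquad D_b=D+bE_n .
\]
If $|I|=k$, then $w^I=x_n^{-k}dx^I$ and $dw^I=-k\,w^n\wedge w^I$. Thus on
$k$-forms $d=\sum E_iX_i-kE_n=D_{\rho-k}$. Taking $k=m$ and $k=m-1$, we find
that on $m$-forms
\begin{equation}\label{DeltaD}
  \Delta=D_a^*D_a+D_{a+1}D_{a+1}^* .
\end{equation}
(For $m=0$ the last term vanishes, as it should.)

\section{Sums of squares and the $L^p$-estimate in $\Hn$}

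\noindent{\bf 2.1.} Formula \eqref{DeltaD} places $\Delta$ in the family
\[
  L_{b,c}=D_b^*D_b+D_cD_c^*,\qquad b,c\in\Rbb,
\]
all of whose members are nonnegative on $\dcal_m$. We express them through three
fixed operators,
\[
  S=-\sum_{i=1}^nY_i^2,\qquad
  T=\sum_{i<n}(E_iE_n^*-E_nE_i^*)Y_i,\qquad
  P=E_nE_n^* .
\]
Here $P$ is the orthogonal projection onto the span of the $w^I$ with $n\in I$.
Note also that $\sum X_i^*X_i=S+\rho^2$.

\begin{lemma}\label{family}
For all real $b,c$ we have $L_{b,c}=S+(1+c-b)T+(c^2-b^2)P+b^2$.
\end{lemma}

\begin{proof}
We expand in powers of $b$ and $c$, using $D^*=-\sum E_i^*Y_i$. By \eqref{car}
and \eqref{comm}, the constant term is
\[
  D^*D+DD^*=-\sum_{i,j}\big(E_j^*E_iY_jY_i+E_iE_j^*Y_iY_j\big)
  =S-\sum_{i,j}E_iE_j^*[Y_i,Y_j]=S+T .
\]
The coefficients of $c$ and $b$ are, respectively,
\begin{align*}
  DE_n^*+E_nD^*&=\sum_i(E_iE_n^*-E_nE_i^*)Y_i=T,\\
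  E_n^*D+D^*E_n&=\sum_i(E_n^*E_i-E_i^*E_n)Y_i=-T .
\end{align*}
The quadratic terms are $b^2E_n^*E_n+c^2E_nE_n^*=b^2(1-P)+c^2P$.
\end{proof}

Since $2a+1=n-2m$, the lemma gives in particular
\begin{equation}\label{Delta}
  \Delta=S+2T+(n-2m)P+a^2,\qquad L_{0,c}=S+(1+c)T+c^2P .
\end{equation}
The term $2T$ has no sign. We absorb it into a multiple of $L_{0,c}$, which
costs only a fraction of $S$. The rest of $S$ is kept for the passage from $L^2$
to $L^p$.

\begin{proposition}\label{quad}
If $p$ satisfies \eqref{range}, then for all $v\in\dcal_m$
\[
  \langle\Delta v,v\rangle\ \ge\
  \Big(1-\frac2p\Big)^2\sum_{i=1}^n\|X_iv\|_2^2+\lambda_p\|v\|_2^2 .
\]
\end{proposition}

\begin{proof}
Put $\kappa=\frac4{pq}=1-(1-\frac2p)^2$ and $c=\frac2\kappa-1$. Then
$\kappa(1+c)=2$ and $\lambda_p=a^2-(1-\kappa)\rho^2$. Comparing the coefficients
of $S,T,P$ and $1$ by means of \eqref{Delta}, we obtain
\begin{equation}\label{key}
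  \Delta=(1-\kappa)\sum_{i=1}^nX_i^*X_i+\kappa L_{0,c}
  +(n-2m-\kappa c^2)P+\lambda_p .
\end{equation}
As $L_{0,c}\ge0$, only the third term needs attention. If $m=0$ it vanishes,
because $Pv=0$. If $m\ge1$, we use $pq=p+q$, $\min(p,q)\le2$, $\kappa\le1$ and
\eqref{range} to get
\[
  \kappa c^2=p+q-4+\kappa\ \le\ \max(p,q)-1
  \ <\ 1+\frac{n-1-2m}{m}\ \le\ n-2m .
\]
So this term is nonnegative too.
\end{proof}

\medskip

\noindent{\bf 2.2.} We now apply Proposition~\ref{quad} to a smooth version of
$|\eta|^{p/2-1}\eta$.

\begin{theorem}\label{Lp}
If $p$ satisfies \eqref{range}, then $\lambda_p\|\eta\|_p\le\|\Delta\eta\|_p$
for all $\eta\in\dcal_m$.
\end{theorem}

\begin{proof}
For $0<\varepsilon\le1$ let $h=(|\eta|^2+\varepsilon)^{(p-2)/4}$ and
$v=h\eta\in\dcal_m$. With $A=dh\wedge{}$, the Leibniz rule gives
\begin{align*}
  h\,d\eta&=dv-A\eta, & d(h^2\eta)&=h(dv+A\eta),\\
  h\,\delta\eta&=\delta v+A^*\eta, & \delta(h^2\eta)&=h(\delta v-A^*\eta).
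\end{align*}
By \eqref{car}, $|A\eta|^2+|A^*\eta|^2=\sum(X_ih)^2|\eta|^2$. Therefore
\begin{equation}\label{ims}
\begin{split}
  \langle\Delta\eta,h^2\eta\rangle
  &=\langle d\eta,d(h^2\eta)\rangle+\langle\delta\eta,\delta(h^2\eta)\rangle\\
  &=\langle\Delta v,v\rangle-\sum_{i=1}^n\int_{\Hn}(X_ih)^2|\eta|^2\,d\mu .
\end{split}
\end{equation}
To bound the last sum, put $\sigma_i=h\,(\eta,X_i\eta)/(|\eta|^2+\varepsilon)$.
Then $X_ih=(\frac p2-1)\sigma_i$, and
\[
  (\eta,X_iv)=(X_ih)|\eta|^2+h\,(\eta,X_i\eta)
  =\Big(\frac p2|\eta|^2+\varepsilon\Big)\sigma_i .
\]
The Cauchy--Schwarz inequality gives $\frac p2|\sigma_i|\,|\eta|\le|X_iv|$, and
hence
\[
  |X_ih|\,|\eta|\le\Big|1-\frac2p\Big|\,|X_iv| .
\]
Inserting this and Proposition~\ref{quad} in \eqref{ims}, we find
\[
  \lambda_p\int_{\Hn}h^2|\eta|^2\,d\mu\le\langle\Delta\eta,h^2\eta\rangle
  \le\int_{\Hn}|\Delta\eta|\,h^2|\eta|\,d\mu .
\]
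As $\varepsilon\to0$, the function $h^2|\eta|$ tends pointwise to
$|\eta|^{p-1}$. It is bounded by $(1+|\eta|^2)^{(p-1)/2}$ and vanishes off the
support of $\eta$. Dominated convergence and H\"older's inequality now yield
$\lambda_p\|\eta\|_p^p\le\|\Delta\eta\|_p\|\eta\|_p^{p-1}$.
\end{proof}

\section{Proof of the main theorem}

\noindent{\bf 3.1.} The gain of two derivatives is a local matter, valid for
every $p$. We state it here in its standard form and prove it in 3.2.

\begin{proposition}\label{reg}
Let $1<p<\infty$ and $s\geq0$. If $\eta$ is an $m$-form in $L^p$ and
$\Delta\eta$, taken in the sense of distributions, lies in $H^s_{m,p}$, then
$\eta\in H^{s+2}_{m,p}$ and
\[
  \|\eta\|_{p,s+2}\le C\big(\|\Delta\eta\|_{p,s}+\|\eta\|_p\big),
\]
with $C$ independent of $\eta$.
\end{proposition}

Let $p$ satisfy \eqref{range}. Since $d$ and $\delta$ are obtained from $\nabla$
by contraction with parallel tensors, $\Delta\colon H^{s+2}_{m,p}\to H^s_{m,p}$
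is bounded. By density, Theorem~\ref{Lp} holds for all $\eta\in H^2_{m,p}$.
Together with Proposition~\ref{reg} this gives
\[
  \|\eta\|_{p,s+2}\le C\|\Delta\eta\|_{p,s},\qquad\eta\in H^{s+2}_{m,p}.
\]
Thus $\Delta$ is injective, has closed range, and has a bounded inverse on that
range.

To see that it is onto, take first $s=0$, and let $\omega\in L^q$ annihilate the
range. Then $\Delta\omega=0$ in the sense of distributions, so
$\omega\in H^2_{m,q}$ by Proposition~\ref{reg}. Condition \eqref{range} is
symmetric in $p$ and $q$, so injectivity for the exponent $q$ forces $\omega=0$.
By the Hahn--Banach theorem the range is all of $L^p$. For general $s$ and
$\alpha\in H^s_{m,p}$, we can therefore solve $\Delta\eta=\alpha$ with
$\eta\in H^2_{m,p}$, and Proposition~\ref{reg} shows that
$\eta\in H^{s+2}_{m,p}$.

This proves that $\Delta$ is an isomorphism and that
$\|\Delta^{-1}\|_{L^p\to L^p}\le1/\lambda_p$. Equality is checked in 3.3.

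\medskip

\noindent{\bf 3.2.} We turn to Proposition~\ref{reg}. Write
$\Delta_e=\sum\partial^2/\partial x_i^2$, and let $W^{j,p}$ be the Euclidean
Sobolev spaces, $W^{-1,p}(\Rbb^n)$ being the dual of $W^{1,q}(\Rbb^n)$. We use
the following fact (\cite[Chapter~V, Theorem~3]{S}, with duality for $j=0$).

\smallskip
\emph{Let $1<p<\infty$ and let $j\ge0$ be an integer. If $f$ is a tempered
distribution and $(1-\Delta_e)f\in W^{j-1,p}(\Rbb^n)$, then
$f\in W^{j+1,p}(\Rbb^n)$ and
$\|f\|_{W^{j+1,p}}\le C\|(1-\Delta_e)f\|_{W^{j-1,p}}$.}

\begin{proof}[Proof of Proposition \ref{reg}]
Fix $o\in\Hn$ and consider the geodesic balls $B_j=B(o,2-\frac j{s+2})$,
$0\le j\le s+2$. For $j\le s+1$ choose $\chi_j\in C_c^\infty(B_j)$ equal to $1$
on $B_{j+1}$. By \eqref{Delta}, $\Delta+x_n^2\Delta_e$ has order at most one, so
\[
  (1-\Delta_e)(\chi_j\eta)=\chi_jx_n^{-2}\Delta\eta+R_j\eta,
\]
where $R_j$ is a first-order operator with coefficients in $C_c^\infty(B_j)$. If
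$\eta\in W^{j,p}(B_j)$, the right side lies in $W^{j-1,p}(\Rbb^n)$. The quoted
fact then gives $\eta\in W^{j+1,p}(B_{j+1})$ and
\[
  \|\eta\|_{W^{j+1,p}(B_{j+1})}\le
  C\big(\|\Delta\eta\|_{W^{s,p}(B_0)}+\|\eta\|_{W^{j,p}(B_j)}\big).
\]
Apply this for $j=0,\dots,s+1$. On these relatively compact balls the Euclidean
and covariant Sobolev norms are equivalent, so for $x=o$ we get
\[
  \int_{B(x,1)}\sum_{i\le s+2}|\nabla^{(i)}\eta|^p\,d\mu\le
  C\int_{B(x,2)}\Big(|\eta|^p+\sum_{i\le s}|\nabla^{(i)}\Delta\eta|^p\Big)d\mu .
\]
Isometries act transitively and commute with $\Delta$ and $\nabla$, so this
holds for every $x$ with the same $C$. Integrate with respect to $d\mu(x)$.
Since the volume of a ball does not depend on its centre, Fubini's theorem gives
the stated estimate for the weak covariant derivatives of $\eta$.

Lastly, $\eta$ must be approximated by forms in $\dcal_m$. The function
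$F=\cosh\operatorname{dist}(o,\cdot)$ is smooth and proper, with $|dF|\le F$ and
$\nabla dF=Fg$; hence $|\nabla^{(i)}F|\le C_iF$ for all $i$. Take
$\chi\in C_c^\infty(\Rbb)$ equal to $1$ on $[0,1]$. The covariant derivatives of
$\chi(F/R)$ are bounded uniformly in $R$, so by dominated convergence
$\chi(F/R)\eta\to\eta$ in the norm $\|\cdot\|_{p,s+2}$ as $R\to\infty$. Each of
these compactly supported forms is approximated by mollifying its coefficients.
\end{proof}

\medskip

\noindent{\bf 3.3.} We close by showing that the constant $\lambda_p$ cannot be
improved, using approximate eigenforms of the kind employed in \cite{CL}. Let
$1<p<\infty$, choose nonzero $\phi\in C_c^\infty(\Rbb^{n-1})$ and
$\psi\in C_c^\infty((-2,-1))$, and for $j\geq1$ put
\[
  \eta_j=x_n^{(n-1)/p}\,\phi(x_1,\dots,x_{n-1})\,
  \psi\Big(\frac{\log x_n}{j}\Big)\,w^1\wedge\dots\wedge w^m .
\]
We have $P\eta_j=0$ and $(a^2-Y_n^2)\,x_n^{(n-1)/p}=\lambda_p\,x_n^{(n-1)/p}$.
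By \eqref{Delta}, every term of $(\Delta-\lambda_p)\eta_j$ therefore contains a
derivative of $\psi$, which brings a factor $1/j$, or a derivative of $\phi$,
which brings a factor $x_n\le e^{-j}$. Since $x_n^{n-1}d\mu=dx/x_n$, it follows
that
\[
  \|\eta_j\|_p^p=Cj\quad(C>0),\qquad
  \|(\Delta-\lambda_p)\eta_j\|_p^p=O(j^{1-p}).
\]
Thus $\|\Delta\eta_j\|_p/\|\eta_j\|_p\to|\lambda_p|$. For $p_1<p<p_2$ this gives
$\|\Delta^{-1}\|_{L^p\to L^p}\ge1/\lambda_p$, and the proof of
Theorem~\ref{main} is complete. For $m\ge1$ the same forms show that $\Delta$ is
not an isomorphism at $p=p_1$ or $p=p_2$, where $\lambda_p=0$.

\end{document}
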